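\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\into}{\hookrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{The topology of three-manifold group representations}
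\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be the fundamental group of a compact orientable three-manifold.
We determine exactly when $\Hom(\Gamma,G)$ deformation retracts onto
$\Hom(\Gamma,K)$ for every reductive group $G$ with maximal compact subgroup $K$.
For a closed manifold, this happens if and only if every prime summand has
virtually solvable fundamental group, and the groups $\GL_n\CC$ suffice to detect
it. For arbitrary finitely presented groups the question is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a group generated by $r$ elements and let $G$ be a
\emph{reductive group}, by which we mean the real or complex points of a
reductive linear algebraic group, connected or not. Evaluation on the generators
realizes $\Hom(\Gamma,G)$ as an algebraic subset of $G^r$, and we give it the
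Euclidean topology. A maximal compact subgroup $K<G$ singles out the compact
subspace $\Hom(\Gamma,K)$. We say that $\Gamma$ has the \emph{retraction
property} if, for every $G$, there is a $K$-equivariant strong deformation
retraction of $\Hom(\Gamma,G)$ onto $\Hom(\Gamma,K)$.

There is a companion notion for character varieties. Florentino--Lawton \cite{FL}
call $\Gamma$ \emph{flawed} if $\XX(\Gamma,G)=\Hom(\Gamma,G)/\!\!/G$ strongly
deformation retracts onto $\XX(\Gamma,K)=\Hom(\Gamma,K)/K$ for all connected
complex $G$. The retraction property implies this. They ask which conditions on
$\Gamma$ make such retractions possible.

Retractions have been constructed for abelian groups by Pettet--Souto \cite{PS},
for nilpotent groups by Bergeron \cite{Be}, for their free products and for
star-shaped right-angled Artin groups in \cite{FL}, and for the Baumslag--Solitar
groups $\mathrm{BS}(p,q)$ with $p,q$ coprime and $|p|\neq|q|$ by
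Bergeron--Silberman \cite{BS}. For character varieties one also has the virtually
nilpotent K\"ahler groups \cite{BF2} and, when $G$ is $\SL_2\CC$ or $\SL_3\CC$,
the torus knot groups \cite{MM,GMM}. The familiar obstructions are local rigidity,
which rules out closed hyperbolic three-manifold groups, and the theory of Higgs
bundles, which rules out closed surface groups of genus at least two
\cite{BF1,FGN}. Neither applies directly to a hyperbolic knot or to a general
graph manifold.

Here we settle the problem for the fundamental groups of all compact orientable
three-manifolds $M$. Cap off the boundary spheres of $M$ and decompose it along
essential spheres and compressing discs. This writes $\pi_1M$ as the free product
of a free group and of groups $\pi_1M_i$, where the \emph{factors} $M_i$ are
irreducible and have incompressible, possibly empty, boundary. We call a factor
\emph{exposed} if its boundary is a non-empty union of tori, all its JSJ pieces
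are Seifert fibered, and each piece either contains a component of
$\partial M_i$ or is the twisted interval bundle over the Klein bottle.

\begin{thm}\label{main}
Let $M$ be a compact connected orientable three-manifold and let
$\Gamma=\pi_1M$. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ has the retraction property.
\item For every complex reductive $G$, the inclusion
$\Hom(\Gamma,K)\into\Hom(\Gamma,G)$ induces an isomorphism on $H_*(\,\cdot\,;\FF_2)$.
\item Every subgroup of finite index in $\Gamma$ is flawed.
\item For every subgroup $\Gamma'$ of finite index, every component of
$\Hom(\Gamma',\PSL_2\RR)$ contains a representation into $\PSO(2)$.
\item Every factor of $M$ is exposed or has virtually solvable fundamental group.
\end{enumerate}
\end{thm}

A knot exterior in $S^3$ has one boundary component and contains no Klein bottle,
so it can be exposed only if it is Seifert fibered. Thus \emph{a knot group has
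the retraction property if and only if the knot is trivial or a torus knot}.

When (5) fails, the group $G$ that we use to violate (2) may be disconnected. In
two main cases we can use a classical connected group instead, with no passage to
a cover.

\begin{thm}\label{connected}
Let $M$ and $\Gamma$ be as above.
\begin{enumerate}
\item If $M$ is closed, then $\Hom(\Gamma,\Un(n))\into\Hom(\Gamma,\GL_n\CC)$ is a
homotopy equivalence for all $n$ if and only if $M$ is a connected sum of
manifolds modelled on $S^3$, $S^2\times\RR$, $\RR^3$, $\mathrm{Nil}$ or
$\mathrm{Sol}$.
\item If the interior of $M$ is hyperbolic of finite volume with one cusp, then
neither $\Hom(\Gamma,\SU(2))\into\Hom(\Gamma,\SL_2\CC)$ nor
$\XX(\Gamma,\SU(2))\into\XX(\Gamma,\SL_2\CC)$ is surjective on
$H_1(\,\cdot\,;\QQ)$. In particular, no hyperbolic knot group is flawed.
\end{enumerate}
\end{thm}

We do not know whether connected groups suffice for all manifolds with boundary,
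nor whether it is enough to test $\Gamma$ itself in Theorem \ref{main}(3). On the
other hand, an effective answer to the question of Florentino--Lawton is possible
only within a restricted class of groups:

\begin{thm}\label{undecidable}
No algorithm decides, from a finite presentation, whether a group is flawed, or
whether it has the retraction property.
\end{thm}

The retractions in Theorem \ref{main} follow the plan of \cite{BS}: use
Kempf--Ness theory to reach virtually abelian representations, and then fiber
over conjugacy classes of finite subgroups. Most of our work goes into showing
that, for three-manifolds, there is no retraction in the cases this plan does not
reach. The steps are as follows.
\begin{enumerate}
\item The Kempf--Ness set of a virtually solvable group is also that of a
virtually abelian quotient.
\item For a graph of virtually abelian groups, we locally round eigenvalues to
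roots of unity. The vertex groups then have finite images, and the bundle
argument applies. This covers the exposed factors.
\item Smith theory converts a component of Zariski dense
$\PSL_2\RR$-representations of a finite index subgroup into an obstruction for
complex groups.
\item Every remaining factor has such a component. In a hyperbolic piece it comes
from a surface subgroup. For a Seifert piece which misses the boundary, it comes
from comparing the Toledo numbers of two copies of that piece in a cover.
\end{enumerate}

\section{Background on Reductive Groups and Three-Manifolds}

Restricting scalars if necessary, we realize a reductive group as a real
algebraic subgroup $G\subset\SL_n\RR$ stable under transposition, with
$K=G\cap\mathrm{O}(n)$. We write $\mathfrak g$ for its Lie algebra and $Z_G(H)$
for the centralizer of $H$.

\begin{prop}\label{standard}
With this notation:
\begin{enumerate}
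\item $K\into G$ is a homotopy equivalence. For $H\subset K$, the group $Z_G(H)$
is reductive with maximal compact subgroup $Z_K(H)$.
\item Two homomorphisms into $K$ which are conjugate in $G$ are conjugate in $K$.
\item For a finite group $F$, the space $\Hom(F,G)$ is a finite union of open
orbits, each of which meets $\Hom(F,K)$.
\item There is $\varepsilon_0>0$ such that, if all eigenvalues of $g\in G$ have
argument in $(-\varepsilon_0,\varepsilon_0)$, then the principal logarithm
$\log g$ lies in $\mathfrak g$. It lies in the Lie algebra of $K$ if $g\in K$.
\end{enumerate}
\end{prop}

\begin{proof}
The first three statements are classical consequences of the polar decomposition,
the conjugacy of maximal compact subgroups and the vanishing of
$H^1(F,\mathfrak g)$. For the last, write $g$ as a product of commuting elliptic,
hyperbolic and unipotent elements of $G$. The logarithms of the last two lie in
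$\mathfrak g$ because $G$ is algebraic. The first is conjugate to an element of
$K$ which is close to the identity.
\end{proof}

Let $G$ act on $(M_n\RR)^r$ by conjugation and let $X$ be a closed $G$-stable
algebraic subset. Its \emph{Kempf--Ness set} consists of the points having least
Hilbert--Schmidt norm in their orbit. We use the following facts
\cite{Sch,RS,Ri}.
\begin{enumerate}
\item[(KN1)] $X$ deformation retracts onto its Kempf--Ness set.
\item[(KN2)] An orbit is closed if and only if it meets this set. The orbit of a
representation is closed if and only if the Zariski closure of its image is
reductive.
\item[(KN3)] For complex $G$, the Kempf--Ness set maps properly onto
$X/\!\!/G$. A real point which is minimal for a real group is minimal for its
complexification.
\end{enumerate}

\begin{lem}\label{formal}
If $\Hom(\Gamma,K)\into\Hom(\Gamma,G)$ is a weak homotopy equivalence for all
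reductive $G$, then $\Gamma$ has the retraction property. This property passes to
free products and to subgroups of finite index. Condition (2) of Theorem
\ref{main} also passes to subgroups of finite index.
\end{lem}

\begin{proof}
The fixed sets of a closed subgroup $H<K$ are $\Hom(\Gamma,Z_K(H))$ and
$\Hom(\Gamma,Z_G(H))$. These are algebraic sets, so both $K$-spaces are
equivariant Euclidean neighbourhood retracts \cite{Ja}. The inclusion is a
homotopy equivalence on all fixed sets, hence a $K$-homotopy equivalence
\cite{JS}. Being also a $K$-cofibration, it is the inclusion of an equivariant
strong deformation retract.

The assertion about free products is clear. Let $\Gamma'$ have index $m$. The
wreath product $G\wr S_m$ is reductive, with maximal compact subgroup
$K\wr S_m$. The homomorphisms $\Gamma\to G\wr S_m$ which cover the action on
$\Gamma/\Gamma'$ form an open and closed set. They are the cocycles
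$\Gamma\times\Gamma/\Gamma'\to G$, and a choice of coset representatives
identifies this set with $\Hom(\Gamma',G)\times G^{m-1}$, naturally in $G$. The
inclusion for $(\Gamma',G)$ is therefore a retract of an open and closed part of
the inclusion for $(\Gamma,G\wr S_m)$.
\end{proof}

We use \emph{Smith theory} in the following form \cite[Chapter III]{Br}. If
$\sigma$ is a semialgebraic involution of a semialgebraic pair $(X,A)$, with $A$
closed, and $H_*(X,A;\FF_2)=0$, then $H_*(X^\sigma,A^\sigma;\FF_2)=0$. The
integral homology groups being finitely generated, we then also have
$H_*(X^\sigma,A^\sigma;\QQ)=0$.

Next we recall the Toledo number of Burger--Iozzi--Wienhard \cite{BIW}. The
universal cover of $\Un(p,q)$ carries a unique continuous homogeneous
quasimorphism $\Rot$ which equals $(\arg\det g_+-\arg\det g_-)/2\pi$ over
$\Un(p)\times\Un(q)$. Modulo $\ZZ$, it depends only on the conjugacy class of the
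elliptic part of an element. On the universal cover of $\SU(1,1)$, which is also
that of $\PSL_2\RR$, it is Poincar\'e's translation number. Let $\Sigma$ be a
compact oriented surface with $\chi(\Sigma)<0$ and oriented boundary curves
$c_1,\dots,c_b$, where $b\geq1$. For a representation $\rho$ of the free group
$\pi_1\Sigma$ in $\Un(p,q)$ or $\PSL_2\RR$, choose a lift $\tilde\rho$ and set
$$
T(\rho)=\sum_{k=1}^b\Rot\tilde\rho(c_k).
$$
This is independent of the lift and has the following properties.
\begin{enumerate}
\item[(T1)] $T$ is continuous and conjugation invariant. It vanishes if the image
is virtually solvable or relatively compact.
\item[(T2)] For $\PSL_2\RR$ we have $|T|\leq|\chi(\Sigma)|$. If $\rho$ kills every
$c_k$, then $T(\rho)$ is, up to a fixed sign, the Euler number of the
representation of the capped-off surface $\hat\Sigma$.
\item[(T3)] For $\Un(p,q)$, the number $T$ is additive under orthogonal sums, and
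$T(\rho\otimes W)=T(\rho)\dim W$ for unitary $W$. It is rational if all
eigenvalues of all the $\rho(c_k)$ are roots of unity.
\end{enumerate}

For three-manifolds we use geometrization and the JSJ decomposition freely; see
\cite{AFW}. We need two further results.

\begin{prop}[Wilton--Zalesskii \cite{WZ}]\label{efficient}
Let $M$ be compact, orientable and irreducible, with empty or incompressible
toroidal boundary. Choose a subgroup of finite index in the group of each JSJ
piece. Then some normal subgroup of finite index in $\pi_1M$ meets the group of
each piece inside the chosen subgroup. \qed
\end{prop}

This is stated in \cite{WZ} for closed manifolds. The general case follows by
attaching a hyperbolic knot exterior to each boundary torus.

\begin{prop}\label{filling}
Let $N$ be an orientable hyperbolic three-manifold of finite volume, with cusp
groups $P_1,\dots,P_k$ $(k\geq0)$, and let $H<\pi_1N$ be geometrically finite.
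For all sufficiently divisible $m$, the group
$\Pi=\pi_1N/\langle\!\langle mP_1,\dots,mP_k\rangle\!\rangle$ and the image
$\bar H$ of $H$ satisfy:
\begin{enumerate}
\item $\Pi$ is hyperbolic and virtually compact special.
\item $\bar H$ is quasiconvex. It is the quotient of $H$ by the normal closure
of its intersections with the conjugates of the $mP_i$.
\item Some torsion-free subgroup of finite index in $\Pi$ retracts onto its
intersection with $\bar H$. \qed
\end{enumerate}
\end{prop}

Part (1) is due to Agol \cite{Ag} for $k=0$ and to Wise
\cite[Chapters 15 and 17]{Wi} for $k>0$. Part (2) is the theorem of
Groves--Manning \cite{GM} on long and $H$-wide fillings; our fillings are wide
because subgroups of $\ZZ^2$ are separable. Part (3) follows from the first two
by Haglund--Wise \cite{HW}.

\section{The Main Theorem}

We construct the retractions in the first three subsections and the obstructions
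in the next three.

\subsection{Kempf--Ness Sets of Solvable Groups}
The following is the first half of the argument of \cite{BS}. Their uniform bound
comes from the Baumslag--Solitar relation, and ours from Jordan's theorem.

\begin{lem}\label{solvable}
Let $\Gamma$ be finitely generated and virtually solvable, and fix $G$. There is
a virtually abelian quotient $A$ of $\Gamma$ such that
$\Hom(A,K)=\Hom(\Gamma,K)$ and $\Hom(A,G)\into\Hom(\Gamma,G)$ is a homotopy
equivalence.
\end{lem}

\begin{proof}
Let $\rho$ lie in the Kempf--Ness set and let $L\subset\SL_n\CC$ be the Zariski
closure of its image. By (KN2), the identity component $L^\circ$ is reductive.
It is also solvable, so it is a torus. We may write $L=FL^\circ$ with $F$ finite
\cite{BoS}. The centralizer of $L^\circ$ has index at most $n!$ in $L$, because
$L$ permutes the weights of $L^\circ$ in $\CC^n$. By Jordan's theorem, $F$ has an
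abelian subgroup of index at most $J(n)$. Hence $L$ has an abelian subgroup of
index at most $n!\,J(n)$.

Let $\Gamma_0$ be the intersection of the finitely many subgroups of $\Gamma$ of
index at most $n!\,J(n)$, and put $A=\Gamma/[\Gamma_0,\Gamma_0]$. We have shown
that the closed $G$-stable subset $\Hom(A,G)$ contains the Kempf--Ness set of
$\Hom(\Gamma,G)$. By (KN1), both spaces retract onto this set. It contains
$\Hom(\Gamma,K)$, since orthogonal matrices have the least norm in $\SL_n\RR$.
\end{proof}

\subsection{Bundles over Finite Subgroups}
Let $\Gamma$ be the fundamental group of a finite connected graph of groups, with
vertex set $V$, vertex groups $A_v$, edge groups $B_e$ and inclusions
$i_e^\pm\colon B_e\to A_{e^\pm}$. Let $R(G)$ be the space of tuples
$(\rho_v,g_e)$, with $\rho_v\in\Hom(A_v,G)$ and $g_e\in G$, such that
$$
g_e\,\rho_{e^-}(i_e^-b)\,g_e^{-1}=\rho_{e^+}(i_e^+b)\qquad(b\in B_e).
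$$
A maximal tree identifies $R(G)$ with $\Hom(\Gamma,G)\times G^{|V|-1}$,
naturally in $G$, so we may work with $R(G)$.

\begin{lem}\label{finite}
Fix homomorphisms $\varphi_v\colon A_v\to K$ with finite images. Let
$Y\subset R(G)$ be the set where each $\rho_v$ is conjugate to $\varphi_v$. Then
$Y\cap R(K)\into Y$ is a weak homotopy equivalence.
\end{lem}

\begin{proof}
Let $C_e(G)$ be the set of elements of $G$ conjugating $\varphi_{e^-}i_e^-$ to
$\varphi_{e^+}i_e^+$. Then $Y$ is a twisted product, that is, the base of a
principal bundle
$$
\prod_vZ_G(\varphi_v)\longrightarrow G^V\times\prod_eC_e(G)\longrightarrow Y.
$$
By Proposition \ref{standard}(2), the space $Y\cap R(K)$ has the same description
with $K$ in place of $G$. For the same reason, a non-empty $C_e(G)$ contains some
$k\in K$. It then equals $kZ_G(\varphi_{e^-}i_e^-)$, while
$C_e(K)=kZ_K(\varphi_{e^-}i_e^-)$. By Proposition \ref{standard}(1), the
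inclusion of bundles is a homotopy equivalence on structure groups and on total
spaces. It is therefore a weak equivalence on the bases.
\end{proof}

\subsection{Rounding Eigenvalues}
The Jordan decomposition is not continuous. Pettet--Souto \cite{PS} deal with
this by using an approximate version of it. We use a local variant of their idea,
which moves eigenvalues to nearby roots of unity.

\begin{prop}\label{rounding}
If all the $A_v$ are finitely generated and virtually abelian, then $\Gamma$ has
the retraction property.
\end{prop}

\begin{proof}
By Lemma \ref{formal} it suffices to show that $R(K)\into R(G)$ is a weak
equivalence. Choose free abelian normal subgroups of finite index
$\Lambda_v<A_v$ and $\Lambda_e<B_e$ with
$i_e^\pm\Lambda_e\subset\Lambda_{e^\pm}$, and fix a basis of each. Call an
element of $\Lambda_v$ \emph{marked} if it is a basis element or the image of a
basis element of some $\Lambda_e$. Let $C\geq1$ bound the $\ell^1$-norms of the
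finitely many $A_v$-conjugates of marked elements, for all $v$, and put
$\varepsilon=\min(\varepsilon_0,\pi/2C)$.

The group $A_v$ acts on $E_v=\Lambda_v\otimes\RR$ by conjugation. Finite groups
have no higher cohomology with real coefficients, so the inclusion
$\Lambda_v\subset E_v$ extends to a cocycle $c_v\colon A_v\to E_v$. Define $E_e$
and $c_e$ in the same way. If $i=i_e^\pm$ and $v=e^\pm$, the cocycles
$c_v\circ i$ and $i\circ c_e$ agree on $\Lambda_e$, so they are cohomologous.
Choose $x_e^\pm\in E_v$ with
\begin{equation}\label{coboundary}
c_v(ib)=i\,c_e(b)+x_e^\pm-(ib)\cdot x_e^\pm\qquad(b\in B_e).
\end{equation}

For $N\geq1$ and a set $Z$ of $N$-th roots of unity, let $U(N,Z)\subset R(G)$ be
the following open set: for every $v$, every marked $s\in\Lambda_v$ and every
eigenvalue $\lambda$ of $\rho_v(s)$, the phase $\lambda/|\lambda|$ is at angular
distance less than $\varepsilon/N$ from $Z$.

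Consider a point of $R(G)$, and let $\Theta$ be its finite set of phases. By
Dirichlet's approximation theorem, there are arbitrarily large $N$ for which
every element of $\Theta$ is within $\varepsilon/N$ of an $N$-th root of unity.
If $Z$ is the set of these roots, then $U(N,Z)$ contains the point, and all
phases occurring in $U(N,Z)$ are within $2\varepsilon/N$ of $\Theta$. So our sets
cover $R(G)$, and the intersection of any two of them is a union of others. For
such a cover, McCord's theorem \cite[Theorem 6]{Mc} says that a map which is a
weak equivalence over each member is a weak equivalence. We may thus restrict
attention to one set $U=U(N,Z)$.

At a point of $U$, define a linear map $L_v\colon E_v\to\mathfrak g$ on the basis
by
\begin{equation}\label{log}
L_v(s)=\tfrac1N\log\big(\rho_v(s)^N\big).
\end{equation}
It depends continuously on the point, its values commute, and
$\exp(NL_v(a))=\rho_v(a)^N$ for $a\in\Lambda_v$. If $a$ has norm at most $C$,
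the eigenvalues of $NL_v(a)$ have imaginary part in $(-\pi,\pi)$. Hence
\eqref{log} holds for every conjugate of a marked element. It follows that
\begin{equation}\label{equivariant}
L_v(a\cdot x)=\Ad(\rho_v(a))L_v(x),\qquad
\Ad(g_e)\circ L_{e^-}\circ i_e^-=L_{e^+}\circ i_e^+
\end{equation}
for $a\in A_v$ and $x\in E_v$. For $0\leq t\leq1$, set
\begin{align*}
\rho_v^t(a)&=\exp\big(-tL_vc_v(a)\big)\rho_v(a),\\
g_e^t&=\exp(-tL_{e^+}x_e^+)\,g_e\,\exp(tL_{e^-}x_e^-).
\end{align*}
The cocycle identity and \eqref{equivariant} show that $\rho_v^t$ is a
homomorphism. By \eqref{coboundary}, the element $\rho_v^t(ib)$ is the conjugate
of $\exp(-tL_v\,i\,c_e(b))\rho_v(ib)$ by $\exp(-tL_vx_e^\pm)$. Together with
\eqref{equivariant}, this shows that $(\rho_v^t,g_e^t)$ lies in $R(G)$. It lies
in $R(K)$ if the initial point does.

An eigenvalue $\zeta e^w$ of a marked element, with $\zeta\in Z$ and
$|\mathrm{Im}\,w|<\varepsilon/N$, moves along the path $\zeta e^{(1-t)w}$. So the
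homotopy stays in $U$. It is a deformation retraction of $U$, preserving
$U\cap R(K)$, onto the subset where each $\rho_v$ factors through the finite
group $A_v/N\Lambda_v$. By Proposition \ref{standard}(3), this subset is the
topological disjoint union of finitely many of the sets $Y$ of Lemma
\ref{finite}. That lemma finishes the proof.
\end{proof}

\begin{cor}\label{positive}
A factor which is exposed, or whose group is virtually solvable, has a
fundamental group with the retraction property.
\end{cor}

\begin{proof}
In the virtually solvable case, combine Lemma \ref{solvable} with Proposition
\ref{rounding} for a single vertex, and apply Lemma \ref{formal}.

Let $M$ be exposed and let $P$ be a piece containing a torus of $\partial M$.
Pushing inwards from the corresponding boundary circle retracts the base orbifold
of $P$ onto a spine. We can take the spine to consist of the other boundary
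circles, small discs about the cone points, a base point, arcs joining the base
point to these circles and discs, and loops at the base point. Thus $P$ retracts
onto a graph of spaces whose vertex spaces are its other boundary tori, solid
tori and a circle, and whose edge spaces are regular fibers. Glue these along the
JSJ tori, absorbing each twisted interval bundle into the vertex space given by
its boundary. This presents $\pi_1M$ as a graph of groups with vertex groups
$\ZZ$, $\ZZ^2$ or the Klein bottle group.
\end{proof}

\subsection{Stranded Representations}
A \emph{stranded set} for $\Gamma$ is a non-empty open and closed subset of
$\Hom(\Gamma,\PSL_2\RR)$ containing no representation with virtually solvable
image. Its members have Zariski dense image in $\PGL_2\CC$. If a retract of
$\Gamma$ has a stranded set, then its preimage under restriction is a stranded
set for $\Gamma$.

\begin{lem}\label{stranded}
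If $\Gamma$ has a stranded set, then neither of the inclusions
$$
\Hom(\Gamma,\PU(2))\into\Hom(\Gamma,\PGL_2\CC),\qquad
\XX(\Gamma,\PU(2))\into\XX(\Gamma,\PGL_2\CC)
$$
induces an isomorphism on $H_*(\,\cdot\,;\FF_2)$.
\end{lem}

\begin{proof}
Complex conjugation of matrices defines an involution $\sigma$ of both pairs. By
Smith theory, it suffices in each case to find a non-empty open and closed subset
of the fixed locus which misses the compact subspace. Let $\mathcal C$ be the
union of the $\PGL_2\RR$-conjugates of the stranded set. It is open and closed in
$\Hom(\Gamma,\PGL_2\RR)$, and its members have unbounded image. This deals with
the first inclusion.

For the second, let $D$ be the image of $\mathcal C$ in
$\XX=\XX(\Gamma,\PGL_2\CC)$. The members of $\mathcal C$ have closed orbits and
unbounded images, so $D$ misses $\XX(\Gamma,\PU(2))$. By (KN2) and (KN3), the set
$D$ is the image under a proper map of the intersection of $\mathcal C$ with the
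Kempf--Ness set. Hence it is closed.

Finally, let $\rho\in\mathcal C$ and let $\chi_j\in\XX^\sigma$ converge to
$[\rho]$. Since $\rho$ has a closed orbit and trivial stabilizer, Luna's slice
theorem shows that the quotient map is a principal bundle near $[\rho]$. We may
therefore lift $\chi_j$ to $\rho_j\to\rho$ and write
$\bar\rho_j=g_j\rho_jg_j^{-1}$, with $g_j\to1$ and $\bar g_jg_j=1$. Then
$g_j=\exp Y_j$ with $\bar Y_j=-Y_j\to0$. The conjugate of $\rho_j$ by
$\exp(Y_j/2)$ is real and tends to $\rho$, so it eventually lies in
$\mathcal C$. Thus $D$ is open in $\XX^\sigma$.
\end{proof}

\subsection{Hyperbolic Pieces}
Call a homomorphism to the fundamental group of a closed orientable surface of
genus at least two \emph{essential} if it is non-zero on $H_2(\,\cdot\,;\QQ)$. A
group with an essential homomorphism has a stranded set, namely the set of
representations with non-zero rational Euler class. Indeed, this class is locally
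constant, it vanishes for virtually solvable images, and it is non-zero for the
pullback of a Fuchsian representation.

The method of extending a homomorphism from a single piece of a finite cover,
used below, is familiar from the study of representation volumes; compare
Derbez--Liu--Wang \cite{DLW}.

\begin{prop}\label{hyperbolic}
Let $M$ be a factor. Suppose that $\partial M$ has a component of genus at least
two, or that $\partial M$ is empty or toroidal and $M$ has a hyperbolic piece.
Then a subgroup of finite index in $\pi_1M$ has an essential homomorphism.
\end{prop}

\begin{proof}
We first find the following data: an irreducible manifold $M^+\supset M$ with
empty or incompressible toroidal boundary and $\pi_1M<\pi_1M^+$; a hyperbolic
piece $N$ of $M^+$; and a geometrically finite subgroup
$H=\pi_1S<\pi_1N\cap\pi_1M$. Here $S$ is to be a closed orientable surface of
genus at least two, and the parabolic elements of $H$ are to be the conjugates of
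powers of disjoint, non-parallel simple curves $c_1,\dots,c_l$, with $l\geq0$.

Under the second hypothesis take $M^+=M$, and let $H$ be a quasi-Fuchsian closed
surface subgroup of a hyperbolic piece. One exists by Kahn--Markovic \cite{KM} if
the piece is closed, and by Masters--Zhang and Baker--Cooper \cite{MZ,BC} if it
has cusps. In this case $l=0$.

Under the first hypothesis, form $M^+$ by attaching to each boundary component of
genus at least two a compact hyperbolic manifold with connected totally geodesic
boundary \cite{My}. Let $W$ be one of these and let $S=\partial W$. As $W$ is
acylindrical and atoroidal, it lies in a single JSJ piece $N$. As $W$ is not an
interval bundle, $N$ is not Seifert fibered and $S$ is not a virtual fiber. So
$N$ is hyperbolic and $H=\pi_1S$ is geometrically finite. A parabolic loop on $S$
is joined to a torus of $\partial N$ by a singular annulus, which can be pushed
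off $W$. This annulus is then homotopic into a Seifert fibered component of the
characteristic submanifold of $\overline{N-W}$. Those components meet $S$ in
disjoint annuli, whose cores provide the curves $c_i$.

Now apply Proposition \ref{filling}. We obtain
$\bar H=H/\langle\!\langle c_1^{m_1},\dots,c_l^{m_l}\rangle\!\rangle$, and we may
assume that every $m_i\geq4$. Cutting $S$ along the $c_i$ and capping with cone
points of order $m_i$ yields hyperbolic orbifolds, and $\bar H$ is a graph of
their groups. In particular $c_i$ has order $m_i$ in $\bar H$. Let
$\Pi_0\to\bar H_0=\Pi_0\cap\bar H$ be the retraction given by the proposition,
and let $S_0\to S$ be the cover corresponding to $\bar H_0$.

Since $\bar H_0$ is torsion-free, every curve in $S_0$ over $c_i$ has degree
$m_i$, and $\bar H_0$ is obtained from $\pi_1S_0$ by killing these curves. Cap
off one component of their complement to get a closed surface $F$. It covers a
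hyperbolic orbifold, so it has genus at least two. The pinch map $S_0\to F$ has
degree one and kills all the curves. We obtain a homomorphism
$$
\psi\colon\Pi_0\longrightarrow\bar H_0\longrightarrow\pi_1F
$$
which has non-zero degree on every finite cover of $S_0$.

By Proposition \ref{efficient}, there is a subgroup $\Gamma_1<\pi_1M^+$ of finite
index such that $\Gamma_1\cap\pi_1N$ maps into $\Pi_0$. This intersection is a
vertex group of the induced splitting of $\Gamma_1$. Its incident edge groups
have finite image in $\Pi$, so $\psi$ kills them. Extend $\psi$ to $\Gamma_1$ by
making it trivial on the other vertex groups and on the stable letters. The
restriction to $\Gamma_1\cap\pi_1M$ is essential, since it has non-zero degree on
the surface group $\Gamma_1\cap H$.
\end{proof}

\subsection{Seifert Pieces Away from the Boundary}
For a graph manifold, all rational Euler classes may vanish. We use Toledo
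numbers instead, after passing to a convenient cover.

\begin{lem}\label{products}
Let $M$ be a factor with empty or toroidal boundary, with at least one JSJ torus
and only Seifert pieces. Assume that $\pi_1M$ is not virtually solvable. Then $M$
has a finite regular cover which is a union, along tori, of products
$P_v=\Sigma_v\times S^1$ with $\Sigma_v$ orientable, such that:
\begin{enumerate}
\item the genus $g_v$ and the number $b_v$ of boundary curves of $\Sigma_v$
satisfy $b_v<2g_v-2$;
\item no $P_v$ is glued to itself;
\item the two fibers in each gluing torus generate a subgroup of finite index in
its fundamental group.
\end{enumerate}
Up to collars, the $P_v$ are the components of the preimages of the pieces of $M$
other than twisted interval bundles.
\end{lem}

\begin{proof}
Apart from twisted interval bundles, each piece has a hyperbolic base and is
finitely covered by a product. Unwrapping the boundary curves, we can arrange
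that $b<|\chi|/2$. This is (1), and it persists in further covers. By Proposition
\ref{efficient}, there is a cover of $M$ which induces such covers on these
pieces and induces thickened tori over the twisted interval bundles. Absorb the
thickened tori as collars.

Condition (3) follows from the minimality of the JSJ decomposition. Across a
thickened torus, note that the two fiber slopes are exchanged by the involution
of the boundary of the twisted interval bundle. The only slopes it fixes are
those of the two fibrations of that bundle, and minimality excludes them. A cover
of degree at most two now makes the dual graph bipartite, which gives (2).
Finally, pass to a regular cover.
\end{proof}

\begin{prop}\label{seifert}
Let $M$ be a factor with empty or toroidal boundary and only Seifert pieces. If
$M$ is not exposed and $\pi_1M$ is not virtually solvable, then a subgroup of
finite index in $\pi_1M$ has a stranded set.
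\end{prop}

\begin{proof}
Recall that a non-trivial element of $\PSL_2\RR$ has abelian centralizer. If
there are no JSJ tori, then $M$ is closed and is covered by an orientable circle
bundle over a closed orientable surface of genus at least two. Non-abelian
representations of its group kill the fiber. So the Fuchsian representations of
the base, being those of extremal Euler number, form a stranded set.

Otherwise, pass to the cover of Lemma \ref{products}. Since $M$ is not exposed,
some piece $P=\Sigma\times S^1$ misses the boundary. Let $g$ be the genus of
$\Sigma$, let $c_1,\dots,c_b$ be its boundary curves and let $z$ be the fiber. In
the $k$-th boundary torus, the oriented fiber of the neighbouring piece is
$$
f_k=c_k^{\,p_k}z^{\,q_k},\qquad p_k\neq0.
$$
Choose a non-separating vertical torus in the interior of each neighbour of $P$,
and let $M'$ be the double cover dual to the union of these tori. The piece $P$
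lifts to two copies $P_1$ and $P_2$, while each neighbour has connected preimage.
Consequently, the lifts $f_{k,1}\subset\partial P_1$ and
$f_{k,2}\subset\partial P_2$ of $f_k$ are oriented fibers of the same product,
and they are freely homotopic in $M'$.

For $\rho\colon\pi_1M'\to\PSL_2\RR$, let $T_j(\rho)$ be the Toledo number of its
restriction to the copy of $\Sigma$ in $P_j$. Consider the open set
$$
\Omega=\{\rho: T_1(\rho)-T_2(\rho)>2g-2+b\}.
$$
By (T2), both Toledo numbers are non-zero on $\Omega$. By (T1), neither surface
group then has virtually solvable image, so $\rho$ kills the fibers of $P_1$ and
$P_2$. It follows that $\rho(c_{k,1})^{p_k}=\rho(f_{k,1})$ is conjugate to
$\rho(c_{k,2})^{p_k}=\rho(f_{k,2})$. Comparing rotation numbers, we find that
$$
p_1\cdots p_b\,\big(T_1(\rho)-T_2(\rho)\big)\in\ZZ\qquad(\rho\in\Omega).
$$
Hence $T_1-T_2$ is locally constant on $\Omega$. Since $b<2g-2$, the closed set
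$\{T_1-T_2=4g-4\}$ is contained in $\Omega$, and so it is also open.

It remains to see that this set is non-empty. On $P_1$ and $P_2$, take Fuchsian
representations of $\hat\Sigma$ with opposite orientations. These kill all the
boundary tori, so they extend trivially over the rest of $M'$.
\end{proof}

\subsection{Proof of the Main Theorem}
We assemble the implications of Theorem \ref{main}.

\emph{Step one}: Corollary \ref{positive} and the assertion about free products
in Lemma \ref{formal} show that (5) implies (1).

\emph{Step two}: Clearly (1) implies (2). By Lemma \ref{formal}, it also gives
the retraction property for every subgroup of finite index. Dividing by $K$ and
applying Kempf--Ness theory yields (3), as in \cite[Section 2]{FL}. Taking
$G=\PGL_2\RR$, whose identity component is $\PSL_2\RR$, yields (4).

\emph{Step three}: Suppose that (5) fails. By Propositions \ref{hyperbolic} and
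\ref{seifert}, a subgroup of finite index in some $\pi_1M_i$ has a stranded set.
This subgroup is a retract of its preimage $\Gamma'$ under
$\Gamma\to\pi_1M_i$, so $\Gamma'$ has a stranded set as well. Thus (4) fails. By
Lemma \ref{stranded} so does (3), and by Lemmas \ref{stranded} and \ref{formal}
so does (2). \qed

\section{Connected Target Groups}

\subsection{Closed Manifolds}
To descend from a cover of $M$ to $M$ itself, we induce representations. The
involution $g\mapsto J(g^*)^{-1}J$ of $\GL_{2m}\CC$, with
$J=\mathrm{diag}(I_m,-I_m)$, preserves $\Un(2m)$. By Smith theory, if
$\Hom(\Gamma,\Un(2m))\into\Hom(\Gamma,\GL_{2m}\CC)$ is a homotopy equivalence,
then
$$
\iota_m\colon\Hom(\Gamma,\Un(m)\times\Un(m))\into\Hom(\Gamma,\Un(m,m))
$$
is an isomorphism on rational homology. We will contradict this in degree one or
in degree zero.

\begin{lem}\label{loop}
Let $M$ be closed. If a connected cover $M'$ of degree $m$ has an essential
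homomorphism $\pi_1M'\to\pi_1F$, then $\iota_m$ is not surjective on
$H_1(\,\cdot\,;\QQ)$.
\end{lem}

\begin{proof}
A loop in $\Hom(\Gamma,\Un(m,m))$ defines an indefinite Hermitian bundle over
$S^1\times M$. Let $E_+$ be a maximal positive subbundle. The number
$$
I=\int_{S^1\times M}\mathrm{ch}_2(E_+)
$$
defines a linear form on $H_1(\Hom(\Gamma,\Un(m,m));\QQ)$.

This form vanishes on the image of $\iota_m$, by an argument of Baird--Ramras
\cite{BR}. We may take the loop to be semialgebraic, and then smooth after
reparametrization. The bundle $E_+$ then has a connection which is flat along
$M$. Its curvature is divisible by $dt$, and so has square zero.

Let $f\colon M'\to F$ realize the essential homomorphism, and let
$\rho\colon\pi_1M'\to\SU(1,1)$ be the pullback of a lift of a Fuchsian
representation. Its positive line bundle $L$ has $c_1(L)\neq0$ in $H^2(M';\QQ)$.
Choose $\alpha\in H^1(M';\ZZ)$ with $\alpha\cup c_1(L)\neq0$, and consider the
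loop $t\mapsto\Ind_{\pi_1M'}^{\Gamma}(e^{2\pi it\alpha}\rho)$. Its bundle $E_+$
is the direct image of a line bundle on $S^1\times M'$ with first Chern class
$c_1(L)\pm dt\cup\alpha$. Therefore
$I=\pm\int_{M'}\alpha\cup c_1(L)\neq0$.
\end{proof}

For graph manifolds, the absence of essential homomorphisms has a useful
consequence. The linear relation in the next proof is of the kind used in the
study of virtual fibering; see Buyalo--Svetlov \cite{BuS}.

\begin{lem}\label{roots}
Let $M_1$ be a closed union of products as in Lemma \ref{products}, and suppose
that no subgroup of finite index in $\pi_1M_1$ has an essential homomorphism.
Then, in every representation $\pi_1M_1\to\GL_n\CC$, the eigenvalues of all
elements of the gluing tori are roots of unity.
\end{lem}

\begin{proof}
By Lemma \ref{products}(3), it suffices to treat the fibers $z_v$. If one of
them has an eigenvalue of infinite order, choose a homomorphism
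$\ell\colon\CC^*\to\QQ$ which does not kill it. For $x\in\QQ$, let $V_{v,x}$ be
the sum of the generalized eigenspaces of $z_v$ with eigenvalue in
$\ell^{-1}(x)$. It is invariant under $\pi_1P_v$. Call its dimension $n(v,x)$.

For a torus $e$ joining $P_v$ to $P_w$, let $n(e,x,y)$ be the dimension of
$V_{v,x}\cap V_{w,y}$, with both fibers based in $e$. Let $h_{x,y}\in H^1(e;\QQ)$
be the class taking the values $x$ and $y$ on $z_v$ and $z_w$. Suppose that $P_v$
has boundary tori $e_k$, containing the boundary curves $c_k$ of $\Sigma_v$. The
sum of the $c_k$ is null-homologous in $P_v$, so applying $\ell\circ\det$ on
$V_{v,x}$ gives
\begin{equation}\label{balance}
\sum_k\sum_y n(e_k,x,y)\,h_{x,y}(c_k)=0.
\end{equation}

We now build an $n$-sheeted cover of $M_1$. Since $\Sigma_v$ has positive genus,
for each $x$ with $n(v,x)>0$ it has a connected cover of degree $n(v,x)$ which is
trivial over the boundary. Let $P_{v,x}$ be the product of this cover with $S^1$.
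Over each torus $e$, glue $n(e,x,y)$ boundary tori of $P_{v,x}$ to as many
boundary tori of $P_{w,y}$, and give them the class $h_{x,y}$. By
\eqref{balance}, the classes on the boundary of $P_{v,x}$ extend over it, with
the value $x$ on the fiber. By the Mayer--Vietoris sequence, they extend over the
whole cover.

Hence, in some component $M'$ of the cover, the fiber of a piece
$\Sigma'\times S^1$ is non-zero in $H_1(M';\QQ)$. Projecting this piece to
$\Sigma'$ and collapsing the rest of $M'$ gives a map $M'\to\hat\Sigma'$. It
pulls the fundamental class back to the Poincar\'e dual of the fiber, so it is
essential. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connected}(1)]
The five geometries are those of the closed orientable prime manifolds with
virtually solvable fundamental group, so one direction follows from Theorem
\ref{main}. For the other we may pass to a free factor, and assume that $M$ is
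irreducible and $\Gamma$ is not virtually solvable. By Lemma \ref{loop}, we may
also assume that no subgroup of finite index has an essential homomorphism.

By Proposition \ref{hyperbolic}, all pieces of $M$ are then Seifert fibered. So
$M$ has a finite regular cover $M_1$, with group $\Gamma_1$, of one of two kinds.
Either it is as in Lemma \ref{products}, and we let $P=\Sigma\times S^1$ be any
piece. Or it is a circle bundle with Euler number $e\neq0$ over a closed
orientable surface $\hat\Sigma$ of genus at least two. We then put $P=M_1$ and
let $\Sigma$ be a section over the complement of a disc. In both cases, write $z$
for the fiber and $g$ for the genus of $\Sigma$.

In any linear representation of $\Gamma_1$, the eigenvalues of $z$ and of the
boundary curves of $\Sigma$ are roots of unity. In the first case this is Lemma
\ref{roots}. In the second, $z$ is central and $\partial\Sigma=z^{\pm e}$ is a
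product of commutators, so it suffices to take determinants on the generalized
eigenspaces of $z$.

The characteristic polynomial of $z$ is therefore locally constant on
$\Hom(\Gamma,\Un(m,m))$. For a root of unity $\zeta$, the generalized
$\zeta$-eigenspace of $z$ varies continuously, is non-degenerate for the
Hermitian form, and is invariant under $\pi_1\Sigma$. Let $T_\zeta$ be the Toledo
number of $\pi_1\Sigma$ on this space. It is continuous and, by (T3), rational.
So it is locally constant. It vanishes on the image of $\iota_m$. It now suffices
to find a representation with $T_\zeta\neq0$.

The element $z$ is not conjugate to $z^{-1}$ in $\Gamma_1$. This is clear for a
circle bundle. In the other case, the fixed set of $z$ in the Bass--Serre tree is
the star of the vertex $P$, so a conjugating element would lie in $\pi_1P$, where
$z$ is central. The same non-conjugacy holds in some finite quotient, by residual
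finiteness for circle bundles and by conjugacy separability for graph manifolds
\cite{WZ}. Thus there are a unitary representation $W$ of $\Gamma_1$ with finite
image, and a root of unity $\zeta$, such that the eigenspaces of $z$ satisfy
$\dim W_\zeta>\dim W_{\zeta^{-1}}$.

Let $\rho\colon\Gamma_1\to\SU(1,1)$ be given on $P$ by a lift of a Fuchsian
representation of $\hat\Sigma$, and be trivial on all other pieces. The
restriction of $\Ind_{\Gamma_1}^\Gamma(\rho\otimes W)$ to $\Gamma_1$ is the
orthogonal sum of the translates of $\rho\otimes W$ by the deck group. A deck
transformation which moves $P$ contributes nothing to $T_\zeta$, since the
corresponding translate has finite image on $\pi_1P$. One which preserves $P$
either preserves the orientations of both fiber and base or reverses both,
because $M$ is orientable. Let $n_+\geq1$ and $n_-$ count these two types, so
that $n_-$ is $0$ or $n_+$. By (T2) and (T3),
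$$
T_\zeta=\pm(2g-2)\big(n_+\dim W_\zeta-n_-\dim W_{\zeta^{-1}}\big)\neq0.
$$
Hence $\iota_m$ misses a connected component when $m=[\Gamma:\Gamma_1]\dim W$.
\end{proof}

\subsection{Manifolds with One Cusp}
If the compact locus carries all of the homology, then complex conjugation acts
trivially on homology. This observation is also used in the study of good
complexifications \cite{To}. We apply it to loops around ideal points.

\begin{proof}[Proof of Theorem \ref{connected}(2)]
Let $X$ be either $\Hom(\Gamma,\SL_2\CC)$ or $\XX(\Gamma,\SL_2\CC)$. The
involution $\sigma$ induced by $g\mapsto(g^*)^{-1}$ conjugates traces and fixes
the compact locus pointwise. It is enough to show that $\sigma$ acts
non-trivially on $H_1(X;\QQ)$.

Let $Y$ be the Zariski closure of the image of $X$ in the character variety of
the boundary torus. It has dimension at most one \cite{CCGLS}. The component of a
discrete faithful representation gives a curve $Y_0\subset Y$ on which the trace
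of every non-trivial peripheral element is non-constant
\cite[Proposition 1.1.1]{CGLS}. Let $\tilde Y$ be the normalization of $Y$.

At a puncture $p$ of $\tilde Y$, some peripheral trace has a pole. The orders of
the eigenvalues at $p$ thus define a non-zero homomorphism $\ZZ^2\to\QQ$, up to
sign. Its kernel, the \emph{slope} of $p$, has rank one and consists of the
elements whose trace is bounded near $p$. If all the punctures of $\tilde Y_0$
had the same slope, a non-trivial element would have constant trace on $Y_0$. So
we may choose two of them, $p$ and $q$, with different slopes.

Let $\gamma_p$ be a small positively oriented loop around $p$. Some algebraic
curve in $X$ dominates $Y_0$, so a positive multiple of $\gamma_p$ lifts to a
loop in $X$. As $\sigma$ is antiholomorphic, we have
$\sigma_*\gamma_p=-\gamma_{\sigma p}$. If $\sigma$ acted trivially on
$H_1(X;\QQ)$, then $\gamma_p+\gamma_{\sigma p}$ would vanish in $H_1(Y;\QQ)$. It
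would also vanish in $H_1(\tilde Y;\QQ)$, since $Y$ is obtained from $\tilde Y$
by identifying finitely many points.

However, in any relation among loops around punctures, all the punctures of a
given component have the same coefficient. Here $p$ has a positive coefficient.
The coefficient of $q$ is zero, because $\sigma p$ has the same slope as $p$.
This is a contradiction.
\end{proof}

\subsection{Arbitrary Presentations}
Bridson--Wilton \cite{BW} proved that no algorithm decides whether a finitely
presented group has a non-trivial finite quotient. We reduce their problem to
ours.

\begin{proof}[Proof of Theorem \ref{undecidable}]
Let $\Delta$ be finitely presented, with an ordered generating set $S$. For each
of the six elementary matrices $e$ generating $\SL_3\ZZ$ and each $s\in S$, take
two copies $\Delta_{e,s}^\pm$ of $\Delta$, and write $s_e^\pm$ for the element
$s$ in these copies. Let $\Gamma$ be the free product of $\SL_3\ZZ$ and all the
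copies, modulo the six relations
$$
e=\prod_{s\in S}s_e^+(s_e^-)^{-1}.
$$
If $\Delta$ has no non-trivial finite quotient then, by Malcev's theorem, it has
no non-trivial linear representation. The same is then true of $\Gamma$, which
therefore has the retraction property.

Otherwise, some $s\in S$ survives in a finite quotient of $\Delta$. Let
$\tau\colon\Delta\to\SL_m\CC$ be the sum of two copies of the regular
representation of that quotient. Since $\tau(s)$ has two distinct eigenvalues,
there is a transvection $u$ such that $u\tau(s)u^{-1}\tau(s)^{-1}$ is again a
transvection. All transvections are conjugate in $\GL_m\CC$. So, for each $e$, we
can map $\Delta_{e,s}^\pm$ by conjugates of $\tau$ in such a way that
$s_e^+(s_e^-)^{-1}$ goes to $e\oplus I_{m-3}$. Mapping the remaining copies
trivially, we extend the standard embedding $\SL_3\ZZ\to\SL_m\CC$ to $\Gamma$.

The conjugacy class of that embedding is closed by (KN2). It is open by Weil's
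criterion, because $H^1(\SL_3\ZZ,\mathfrak{sl}_m\CC)=0$
\cite[Section 16]{BMS}. Its preimage in $\Hom(\Gamma,\SL_m\CC)$ is thus a
non-empty invariant open and closed set containing no unitary representation.
Hence $\Gamma$ is not flawed. So each of the two properties holds for $\Gamma$
if and only if $\Delta$ has no non-trivial finite quotient.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by
I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013).

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold
groups}, European Mathematical Society, 2015.

\bibitem{BR} T. Baird and D. Ramras, \emph{Smoothing maps into algebraic sets and
spaces of flat connections}, Geom. Dedicata 174 (2015).

\bibitem{BC} M. Baker and D. Cooper, \emph{Finite-volume hyperbolic 3-manifolds
contain immersed quasi-Fuchsian surfaces}, Algebr. Geom. Topol. 15 (2015).

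\bibitem{BMS} H. Bass, J. Milnor and J.-P. Serre, \emph{Solution of the
congruence subgroup problem for $\SL_n$ $(n\geq3)$ and $\mathrm{Sp}_{2n}$
$(n\geq2)$}, Publ. Math. IH\'ES 33 (1967).

\bibitem{Be} M. Bergeron, \emph{The topology of nilpotent representations in
reductive groups and their maximal compact subgroups}, Geom. Topol. 19 (2015).

\bibitem{BS} M. Bergeron and L. Silberman, \emph{The topology of
Baumslag--Solitar representations}, arXiv:1902.04046.

\bibitem{BF1} I. Biswas and C. Florentino, \emph{The topology of moduli spaces of
group representations: the case of compact surface}, Bull. Sci. Math. 135 (2011).

\bibitem{BF2} I. Biswas and C. Florentino, \emph{Character varieties of virtually
nilpotent K\"ahler groups and $G$-Higgs bundles}, arXiv:1405.0610.

\bibitem{BoS} A. Borel and J.-P. Serre, \emph{Th\'eor\`emes de finitude en
cohomologie galoisienne}, Comment. Math. Helv. 39 (1964).

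\bibitem{Br} G. Bredon, \emph{Introduction to compact transformation groups},
Academic Press, 1972.

\bibitem{BW} M. Bridson and H. Wilton, \emph{The triviality problem for profinite
completions}, Invent. Math. 202 (2015).

\bibitem{BIW} M. Burger, A. Iozzi and A. Wienhard, \emph{Surface group
representations with maximal Toledo invariant}, Ann. of Math. 172 (2010).

\bibitem{BuS} S. Buyalo and P. Svetlov, \emph{Topological and geometric
properties of graph-manifolds}, St. Petersburg Math. J. 16 (2005).

\bibitem{CCGLS} D. Cooper, M. Culler, H. Gillet, D. Long and P. Shalen,
\emph{Plane curves associated to character varieties of 3-manifolds}, Invent.
Math. 118 (1994).

\bibitem{CGLS} M. Culler, C. Gordon, J. Luecke and P. Shalen, \emph{Dehn surgery
on knots}, Ann. of Math. 125 (1987).

\bibitem{DLW} P. Derbez, Y. Liu and S. Wang, \emph{Chern--Simons theory, surface
separability, and volumes of 3-manifolds}, J. Topol. 8 (2015).

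\bibitem{FGN} C. Florentino, P. Gothen and A. Nozad, \emph{Homotopy type of
moduli spaces of $G$-Higgs bundles and reducibility of the nilpotent cone}, Bull.
Sci. Math. 150 (2019).

\bibitem{FL} C. Florentino and S. Lawton, \emph{Flawed groups and the topology of
character varieties}, arXiv:2012.08481.

\bibitem{GMM} \'A. Gonz\'alez-Prieto, J. Mart\'inez and V. Mu\~noz,
\emph{Geometry of $\SU(3)$-character varieties of torus knots}, Topology Appl.
339 (2023).

\bibitem{GM} D. Groves and J. Manning, \emph{Quasiconvexity and Dehn filling},
Amer. J. Math. 143 (2021).

\bibitem{HW} F. Haglund and D. Wise, \emph{Special cube complexes}, Geom. Funct.
Anal. 17 (2008).

\bibitem{JS} I. James and G. Segal, \emph{On equivariant homotopy type}, Topology
17 (1978).

\bibitem{Ja} J. Jaworowski, \emph{Extensions of $G$-maps and Euclidean
$G$-retracts}, Math. Z. 146 (1976).

\bibitem{KM} J. Kahn and V. Markovic, \emph{Immersing almost geodesic surfaces in
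a closed hyperbolic three manifold}, Ann. of Math. 175 (2012).

\bibitem{MM} J. Mart\'inez and V. Mu\~noz, \emph{The $\SU(2)$-character varieties
of torus knots}, Rocky Mountain J. Math. 45 (2015).

\bibitem{MZ} J. Masters and X. Zhang, \emph{Closed quasi-Fuchsian surfaces in
hyperbolic knot complements}, Geom. Topol. 12 (2008).

\bibitem{Mc} M. McCord, \emph{Singular homology groups and homotopy groups of
finite topological spaces}, Duke Math. J. 33 (1966).

\bibitem{My} R. Myers, \emph{Excellent 1-manifolds in compact 3-manifolds},
Topology Appl. 49 (1993).

\bibitem{PS} A. Pettet and J. Souto, \emph{Commuting tuples in reductive groups
and their maximal compact subgroups}, Geom. Topol. 17 (2013).

\bibitem{Ri} R. Richardson, \emph{Conjugacy classes of $n$-tuples in Lie algebras
and algebraic groups}, Duke Math. J. 57 (1988).

\bibitem{RS} R. Richardson and P. Slodowy, \emph{Minimum vectors for real
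reductive algebraic groups}, J. London Math. Soc. 42 (1990).

\bibitem{Sch} G. Schwarz, \emph{The topology of algebraic quotients}, in
Topological methods in algebraic transformation groups, Birkh\"auser, 1989.

\bibitem{To} B. Totaro, \emph{Complexifications of nonnegatively curved
manifolds}, J. Eur. Math. Soc. 5 (2003).

\bibitem{WZ} H. Wilton and P. Zalesskii, \emph{Profinite properties of graph
manifolds}, Geom. Dedicata 147 (2010).

\bibitem{Wi} D. Wise, \emph{The structure of groups with a quasiconvex
hierarchy}, Annals of Mathematics Studies 209, Princeton University Press, 2021.

\end{thebibliography}
\end{document}
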